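# Flooding and Localization in the Level Statistics of Island Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the level statistics of a ring of $M$ unit cells in which transporting regular islands tunnel to a chaotic sea. We use a random model that keeps this coupling local in space. We prove that the statistics are set by the number $k$ of quantizing tori whose tunneling rates obey $\gamma_mM\ll1$. The spectrum is a superposition of $k$ equidistant sequences and the periodically continued eigenphases of a $k\times k$ matrix from the circular orthogonal ensemble. This holds at fixed effective Planck constant $h$ as well as for $h\to0$. For $k\to\infty$ it proves the flooding-improved Berry–Robnik law, and for bounded $k$ it replaces that law. The limit $M\to\infty$ at fixed $h$ gives Poisson distributed doublets rather than Wigner statistics.

## I. Introduction

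Regular dynamics is associated with Poissonian level statistics [1], and chaotic dynamics with random matrices [2]. When both kinds of motion share the phase space, superposing the two spectra gives the Berry–Robnik distribution [3]. Dynamical tunneling couples the two spectra. Weak couplings produce level repulsion at small spacings [4]. Strong couplings flood the island: the state on the $m$th torus is lost once its tunneling rate $\gamma_m$ exceeds $1/N_c$, where $N_c$ is the number of chaotic states [5].

Rudolf, Mertig, Löck, and Bäcker [6] examined flooding in a ring of $M$ transporting islands. They proposed the flooding-improved Berry–Robnik distribution

$$
P_{\rm fi}(s)=\frac{d^2}{ds^2}\left[e^{-\rho s}\,\mathrm{erfc}\Big(\tfrac{\sqrt\pi}{2}(1-\rho)s\Big)\right],\tag{1}
$$

where $\rho$ is $h$ times the number of tori with $\gamma_mN_c<1$. They added a perturbative correction at small $s$, and concluded that $M\to\infty$ at fixed $h$ leads to Wigner statistics. Equation (1) assumes that flooded and chaotic states together form a Wigner spectrum. We know of no derivation of this assumption. Recent studies of the transition to chaos [7] use random matrices without the spatial structure of a chain.

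This structure matters. Transporting islands give localization lengths of the order of an inverse tunneling rate [8], and each regular mode has its own such length [9]. A wire with $k$ more channels in one direction than in the other keeps $k$ perfectly conducting channels [10]. Localization combined with a discrete symmetry produces doublets [11], and Ref. [6] anticipates localization effects after flooding is complete. For other one-dimensional random operators, equidistant and Gaussian orthogonal (GOE) limits are known [12].

Here we obtain the level statistics of the spatially resolved ring without assuming that flooded states obey Wigner statistics. We show that Eq. (1), with the exact GOE law in place of the Wigner surmise, holds when many tori satisfy $\gamma_mM\ll1$. When only a few do, we find a new family of distributions. Localization therefore changes the spectrum before the last regular state is flooded. The results are theorems about a random model, not about a particular kicked map.

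Section II defines the model. Section III states the results, derives them, and discusses their limits. Section IV summarizes, and two appendices complete the proofs.

## II. Model System

### A. Classical transport

A unit cell holds $1/h$ states, so the ring has $N=M/h$ levels per $2\pi$ of quasienergy. Each island carries $n$ quantizing tori with rates $0<\gamma_0\le\dots\le\gamma_{n-1}$ and advances by one cell per period. The total transport vanishes [13]. The chaotic sea therefore drifts backward and needs a time $\tau_c$ per cell, where

$$
n(1+\tau_c)=1/h .
$$

We represent the tori by $n$ right-moving channels and the sea by $n$ left-moving channels. Backscattering within the sea can be included by adding right-moving channels with large rates. Our results allow this, as they need no upper bound on the $\gamma_m$.

### B. Quantization

Let $L=M/2$. For $0\le q\le L$ the amplitudes $a,b\in\mathbb C^n$ at quasienergy $z$ obey the Stratonovich equations

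$$
da=iz\,a\,dq+dW\,b,\qquad db=-iz\tau_c\,b\,dq+dW^\dagger a .\tag{2}
$$

The $W_{mj}$ are independent complex Brownian motions with $\langle|dW_{mj}|^2\rangle=\gamma_m\,dq/n$. Torus $m$ thus decays at rate $\gamma_m$. The mean square coupling of a regular to a chaotic level is $\gamma_m/N_c$, as in Ref. [6], with $N_c=(1-nh)N$.

The scattering matrix of this half ring maps $(a(0),b(L))$ to $(a(L),b(0))$. We write it as

$$
S(z)=\begin{pmatrix}t&R\\ r&\tilde t\end{pmatrix}.
$$

The maps of Ref. [6] are invariant under $q\to-q$ combined with complex conjugation. Accordingly we take the other half ring to be the mirror image, with scattering matrix $S^T$.

At the two junctions the tori acquire independent uniform phases, collected in diagonal matrices $\phi,\phi'$. The chaotic channels are mixed there by independent matrices $u,u'$ from the circular orthogonal ensemble COE($n$). With $V=\phi\oplus u$ and $V'=\phi'\oplus u'$, the levels $E$ solve

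$$
\det\big[1-VS(E)^TV'S(E)\big]=0 .\tag{3}
$$

A real shift of $z$ can be gauged into the phases of $dW$, $V$, and $V'$. The spectrum is therefore stationary, and the single-energy averages below do not depend on $\operatorname{Re}z$.

### C. Delay matrix and phase averages

Let the columns of the $n\times2n$ matrices $a(q),b(q)$ be the scattering states of the half ring. Let $\psi(z)$ map incoming amplitudes to wave functions, with squared norm $\int(|a|^2+\tau_c|b|^2)\,dq$. Differentiating the current $a^\dagger a-b^\dagger b$ gives

$$
1-S(z')^\dagger S(z)=-i(z-\bar z')\,\psi(z')^\dagger\psi(z).\tag{4}
$$

Hence $S$ is a contraction for $\operatorname{Im}z>0$. For real $E$ it is unitary, with delay matrix $Q=-iS^\dagger\partial_ES=\psi^\dagger\psi\ge0$.

We also regard $S$ as a function of the length $q$, as is usual for disordered wires [14]. Put $\gamma=\operatorname{diag}(\gamma_m)$ and $\bar\gamma=\operatorname{tr}\gamma/n$. Inserting $a(q)=t\,a(0)+R\,b(q)$ and $b(0)=r\,a(0)+\tilde t\,b(q)$ into Eq. (2) yields the Itô equations

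$$
\begin{aligned}
dR&=\big[iz(1+\tau_c)-\tfrac12(\gamma+\bar\gamma)\big]R\,dq+dW-R\,dW^\dagger R,\\
dt&=(iz-\tfrac12\gamma)\,t\,dq-R\,dW^\dagger t,\\
d\tilde t&=(iz\tau_c-\tfrac12\bar\gamma)\,\tilde t\,dq-\tilde t\,dW^\dagger R,\\
dr&=-\tilde t\,dW^\dagger t .
\end{aligned}\tag{5}
$$

For a contraction $K$ one has

$$
(1-K)^{-1}(1-KK^\dagger)(1-K^\dagger)^{-1}=1+\big[(1-K)^{-1}K+\text{h.c.}\big].\tag{6}
$$

If $K$ is multiplied by a uniform phase, the average of (6) equals $1$ for $\|K\|<1$. By Fatou's lemma it is at most $1$ in general.

Now cut the half ring at $q$ into parts 1 and 2. For real energy, $aa^\dagger$ and $bb^\dagger$ equal (6) with $K=R_1r_2$ and $K=r_2R_1$, respectively. The matrix $r_2$ is independent of part 1, and its law is invariant under phases. Using also $\langle t_1\rangle$ from Eq. (5), we get

$$
\langle aa^\dagger\rangle=\langle bb^\dagger\rangle=1,\qquad
\langle\operatorname{tr}Q\rangle=L/h,\qquad
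\langle a_{mm}(q)\rangle=e^{iEq-\gamma_mq/2}.\tag{7}
$$

The levels are the points at which an eigenphase of the unitary matrix in Eq. (3) crosses zero. The following lemma compares such crossing numbers, counted with sign. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Lemma 1.** Let $X,\hat X$ be smooth unitary paths on $[0,E]$ with delay matrices $Q,\hat Q$, and put

$$
D=\|X(0)-\hat X(0)\|_1+\int_0^E\|Q-\hat Q\|_1\,dE' .
$$

Let $V$ be a random unitary matrix whose law is invariant under phases. Then the crossing numbers of $VX$ and $V\hat X$ differ by at most $D$ on average. The same holds for $VX^TV'X$ and $V\hat X^TV'\hat X$, with $V'$ any fixed unitary matrix.

*Proof.* Along any unitary path the eigenphases travel a total distance of at most its trace-norm length. After averaging over the phase of $V$, the number of crossings is thus at most this length divided by $2\pi$.

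Join $X(0)$ to $\hat X(0)$ by a geodesic with parameter $\nu\in[0,1]$. Its length is at most $\frac\pi2\|X(0)-\hat X(0)\|_1$. Propagate it in energy with $(1-\nu)Q+\nu\hat Q$. By Duhamel's formula the resulting curve at energy $E$ has length at most $\frac\pi2D$. The net number of crossings around the rectangle vanishes, which gives the bound $D/2$. In the second case the lengths at most double. ∎

## III. Spectral Statistics and Flooding

### A. Spacing statistics of the ring

We unfold by $s=NE/2\pi$ and let $\mathcal N(s)$ be the number of levels in $(0,s]$. The gap probability $Z(s)=\operatorname{Prob}[\mathcal N(s)=0]$ gives the spacing distribution $P=Z''$.

All limits refer to a sequence of parameters $M,h,n,\gamma_m$ along which $nh$ stays bounded away from $1$. The letter $C$ denotes constants that depend only on this bound.

**Theorem 1.** Let $1\le k\le n$, where $k$ may vary along the sequence, and suppose that

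$$
\sum_{m<k}\sqrt{\gamma_mM}\to0,\qquad \frac1k\sum_{m\ge k}\frac1{1+\gamma_mM}\to0 .\tag{8}
$$

Let $\mathcal N_k(s)$ be the counting function of the independent superposition of

- $k$ lattices with spacing $1/h$ and uniform offsets, and
- the points $\frac{k}{1-kh}\big(\frac{\theta_j}{2\pi}+\mathbb Z\big)$, where $\theta_1,\dots,\theta_k$ are the eigenphases of a COE($k$) matrix.

Then both spectra can be realized on one probability space such that $\langle|\mathcal N(s)-\mathcal N_k(s)|\rangle\to0$ for every $s$.

The joint laws of the level counts in any fixed intervals thus agree asymptotically. In particular $Z-Z_k\to0$, where

$$
\boxed{\;Z_k(s)=(1-hs)_+^{\,k}\;Z_{{\rm COE}(k)}\!\Big(\frac{2\pi(1-kh)}{k}\,s\Big),\qquad P_k=Z_k''.\;}\tag{9}
$$

Here $x_+=\max(x,0)$, and $Z_{{\rm COE}(k)}(\varphi)$ is the probability that an arc of length $\varphi$ contains no eigenphase. It vanishes for $\varphi\ge2\pi$. Gap probabilities are convex, so the spacing distributions converge weakly whenever $Z_k$ converges.

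Equation (9) is our main result. The case in which no torus remains is complementary.

**Theorem 2.** If $\gamma_0M/n^2\to\infty$, the unfolded spectrum converges to a Poisson process of density $1/2$ with every point doubled. Thus

$$
P(s)\to\tfrac12\delta(s)+\tfrac14e^{-s/2}.\tag{10}
$$

For fixed $n$, condition (8) just says $\gamma_{k-1}M\to0$ and, if $k<n$, $\gamma_kM\to\infty$. At fixed $h$ the two theorems therefore cover every case in which each $\gamma_mM$ tends to $0$ or $\infty$. For $k\to\infty$, condition (8) allows $o(k)$ tori with $\gamma_mM$ of order one.

The mechanism behind Theorem 1 is as follows. Each torus with $\gamma_mM\gg1$ localizes together with one chaotic channel. The remaining $k$ chaotic channels pass through all the localized states, and their transit time self-averages. Only a $k\times k$ round-trip matrix stays random.

We prove Theorem 1 in Secs. III B–III D and Theorem 2 in Appendix B.

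### B. Delay times of the flooded states

Assume (8). Let $\Pi_r$ project onto the tori $m<k$, and define

$$
\tau=\frac{1-kh}{kh}\,L,\qquad T=1-RR^\dagger,\qquad\tilde T=1-R^\dagger R .
$$

Note that $k\tau$ is of order $N$. We regard $\Pi_r$ and $\tilde T$ also as matrices on all incoming amplitudes, extended by zero. We track

$$
\zeta=\operatorname{tr}\Pi_r(1-T),\qquad y=\operatorname{tr}(1-\Pi_r)T,\qquad w=\operatorname{tr}\tilde t\,\tilde t^\dagger .
$$

The matrices $T$ and $\tilde T$ have the same eigenvalues $T_1\ge T_2\ge\dots$. Ky Fan's maximum principle [15] gives

$$
\sum_{i\le k}(1-T_i)\le\zeta,\qquad\sum_{i>k}T_i\le y .\tag{11}
$$

**Lemma 2.** Fix $0\le\epsilon\le1/2$ and let $\operatorname{Im}z=\eta=\epsilon/\tau$. Then, for the half ring,

$$
\langle\zeta\rangle=o(1),\qquad\langle y\rangle=o(k),\qquad\langle w\rangle\le ke^{-2\epsilon}+o(k).
$$

The proof is in Appendix A. We now show that these averages determine the whole delay matrix.

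**Proposition.** For real $E$,

$$
\big\langle\|Q(E)-L\Pi_r-\tau\tilde T(E)\|_1\big\rangle=o(N).\tag{12}
$$

*Proof.* Write $Q=Q_r+Q_c$ with $Q_r=\int a^\dagger\Pi_ra\,dq$. Then $Q_c\ge0$, and Eq. (7) gives

$$
\langle\operatorname{tr}Q_c\rangle=k\tau,\qquad
\big\langle\|\Pi_ra(q)-e^{iEq}\Pi_r\|_2^2\big\rangle\le L\sum_{m<k}\gamma_m\to0 .
$$

Hence $\langle\|Q_r-L\Pi_r\|_1\rangle=o(N)$.

Fix $\epsilon>0$ and $z=E+i\eta$. Let $\Pi$ project onto the $k$ leading eigenvectors of $\tilde T(z)$. For a unit vector $v$ put $x=|S(z)v|$. Equation (4) gives

$$
\eta\,|v^\dagger\psi(E)^\dagger\psi(z)v|\ge1-x,\qquad 2\eta\,\|\psi(z)v\|^2=1-x^2 .
$$

By the Cauchy–Schwarz inequality, $\eta\,v^\dagger Qv\ge2(1-x)/(1+x)$. This is a form of Julia's lemma. Equivalently,

$$
1-x^2\le f(\eta\,v^\dagger Qv),\qquad
f(p)=\begin{cases}2p/(1+p/2)^2,&p\le2,\\ 1,&p\ge2.\end{cases}\tag{13}
$$

Let $p_1,\dots,p_k$ be the eigenvalues of $\eta\,\Pi Q\Pi$ on the range of $\Pi$. Sum (13) over the corresponding eigenvectors. The left-hand sides add up to $\operatorname{tr}\Pi(\tilde T-\tilde t^\dagger\tilde t)\ge k-\zeta-w$, evaluated at $z$. Lemma 2 and the first paragraph then give

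$$
\frac1k\sum_i\langle f(p_i)\rangle\ge1-e^{-2\epsilon}-o(1),\qquad
\frac1k\sum_i\langle p_i\rangle\le\epsilon+o(1).\tag{14}
$$

The function $f$ is concave and nondecreasing, and $f''\le-1/2$ on $[0,1]$. Therefore

$$
f(p)\le f(\epsilon)+f'(\epsilon)(p-\epsilon)-C^{-1}\min\{(p-\epsilon)^2,|p-\epsilon|\}.
$$

Moreover, $f(\epsilon)$ and $1-e^{-2\epsilon}$ both equal $2\epsilon-2\epsilon^2+O(\epsilon^3)$. Inserting this into (14) bounds the average of the minimum by $C\epsilon^3+o(1)$. The average of $|p_i-\epsilon|$ is then at most $C\epsilon^{3/2}+o(1)$. This means

$$
\langle\|\Pi Q_c\Pi/\tau-\Pi\|_1\rangle\le\big(C\sqrt\epsilon+o(1)\big)k .\tag{15}
$$

We use the following fact twice. If $B\ge0$ obeys $\langle\operatorname{tr}B\rangle\le(1+\delta)k$ and $\langle\|\Pi B\Pi-\Pi\|_1\rangle\le\delta k$ with bounded $\delta$, then $\langle\|B-\Pi\|_1\rangle\le C\sqrt\delta\,k$. Indeed, the complementary diagonal block has mean trace at most $2\delta k$. The trace norm of each off-diagonal block is at most the geometric mean of the two diagonal traces.

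For $B=Q_c/\tau$ this fact and (15) give $\langle\|Q_c-\tau\Pi\|_1\rangle\le(C\epsilon^{1/4}+o(1))N$.

Finally, Eq. (4) implies $\|\psi(z)\|^2\le1/2\eta$, and therefore

$$
\langle\|S(z)-S(E)\|_2^2\rangle\le\tfrac\eta2\langle\operatorname{tr}Q\rangle\le C\epsilon k .
$$

Since $\|R(z)\Pi\|_2^2\le\zeta$, we obtain $\langle\|R(E)\Pi\|_2^2\rangle\le C\epsilon k+o(k)$. Lemma 2 at real energy gives $\langle\operatorname{tr}\tilde T(E)\rangle\le k+o(k)$. The same fact, now for $B=\tilde T(E)$, yields $\langle\|\tilde T(E)-\Pi\|_1\rangle\le(C\sqrt\epsilon+o(1))k$.

The left side of (12) is thus at most $(C\epsilon^{1/4}+o(1))N$. It does not depend on $\epsilon$, so the claim follows. ∎

### C. Separation of the regular levels

Fix $s$ and consider the window $0\le E\le2\pi s/N$. We first show that $\tilde T$ is nearly constant there. From $\partial_ES=iSQ$ and (12), $\partial_ER$ equals $i\tau R\tilde T$ up to an error of mean trace norm $o(N)$. By (11),

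$$
\|R\tilde T\|_1=\sum_iT_i\sqrt{1-T_i}\le\sqrt{k\zeta}+y ,
$$

which has mean $o(k)$. Hence $\langle\|\partial_ER\|_1\rangle=o(N)$, and $\langle\|\tilde T(E)-\tilde T(0)\|_1\rangle=o(1)$ throughout the window.

Next, by Eq. (7) and unitarity, the $m$th column of $S(0)-1$ has mean square norm $2-2e^{-\gamma_mL/2}\le\gamma_mL$. By (8), both $(S(0)-1)\Pi_r$ and $\Pi_r(S(0)-1)$ have mean trace norm $o(1)$.

Delete the first $k$ rows and columns of $S(0)$, and let $S_0$ be the unitary polar factor of the remainder. The polar factor is a nearest unitary matrix in trace norm [15]. Therefore

$$
\langle\|S(0)-1_k\oplus S_0\|_1\rangle=o(1).\tag{16}
$$

Denote the blocks of $S_0$ by $t_0,R_0,r_0,\tilde t_0$. The matrix $R_0$ has size $(n-k)\times n$, so its kernel contains a $k$-dimensional subspace. Let $\Pi_0$ be the projector onto it. The matrix $1-R_0^\dagger R_0-\Pi_0$ is nonnegative, with trace

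$$
\lambda=n-k-\|R_0\|_2^2=n-k-\|r_0\|_2^2 .
$$

By (16) and Lemma 2, $\langle\lambda\rangle=o(k)$ and $\langle\|\tilde T(0)-\Pi_0\|_1\rangle=o(k)$.

Together with (12), this shows that $S(E)$ and

$$
\hat S(E)=e^{iEL}1_k\oplus S_0e^{iE\tau\Pi_0}
$$

have $\langle D\rangle\to0$. By Lemma 1 we may replace $S$ by $\hat S$ in Eq. (3).

The tori $m<k$ now decouple. Their levels solve $\phi_m\phi'_me^{iEM}=1$. These are the $k$ lattices of Theorem 1, and they are independent of each other and of the remaining levels.

### D. Reduction to the circular ensemble

For the remaining channels we eliminate the right-moving amplitudes from Eq. (3). The eliminated block does not depend on energy and is almost surely invertible. This leaves

$$
\det[1-u\,\Theta(E)]=0,\qquad\Theta(E)=e^{iE\tau\bar\Pi_0}\,\Theta_0\,e^{iE\tau\Pi_0},\tag{17}
$$

where the bar denotes complex conjugation. The matrix $\Theta_0$ is symmetric, unitary, and independent of $u$.

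We claim that $\Pi'=\Theta_0^\dagger\bar\Pi_0\Theta_0$ satisfies

$$
\langle\|\Pi'-\Pi_0\|_1\rangle=o(k).\tag{18}
$$

In words, the waves transmitted by one half ring are also transmitted by the other.

Replace $\phi'$ by $\omega\phi'$. Then $\Theta_0$ is a bounded analytic function of $\omega$ in the unit disk. Its average over $|\omega|=1$ is its value at $\omega=0$, namely

$$
\tilde t_0^{\,T}G\,\tilde t_0,\qquad G=(u'^\dagger-K)^{-1},\qquad K=r_0\phi\,r_0^T .
$$

Let $Y$ be the $n\times k$ matrix obtained by applying $\tilde t_0$ to an orthonormal basis of the range of $\Pi_0$. Unitarity of $S_0$ gives $Y^\dagger Y=1$ and $Y^\dagger r_0=0$. By Jensen's inequality,

$$
\langle\operatorname{tr}\Pi'\Pi_0\rangle=\langle\|\bar\Pi_0\Theta_0\Pi_0\|_2^2\rangle\ge\langle\|Y^TGY\|_2^2\rangle .\tag{19}
$$

We have $Y^\dagger K=0$ and $K\bar Y=0$. So $K$ has a polar decomposition $K=K_1(1-\Delta)$, where $K_1$ maps $\bar Y^\perp$ unitarily onto $Y^\perp$, both $K_1$ and $\Delta$ vanish on $\bar Y$, and $0\le\Delta\le1$. Here

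$$
\operatorname{tr}\Delta\le n-k-\|K\|_2^2\le2\lambda .
$$

With $G_1=(u'^\dagger-K_1)^{-1}$, the resolvent identity reads

$$
Y^T(G_1-G)Y=\big[Y^TGK_1\Delta^{1/2}\big]\big[\Delta^{1/2}G_1Y\big].\tag{20}
$$

Equation (6), applied to $u'K$, gives $G(1-KK^\dagger)G^\dagger=1+GK+(GK)^\dagger$, and likewise for $K_1$. This has three consequences.

- Multiplying by $Y^T$ and $\bar Y$ gives $Y^TG(1-KK^\dagger)G^\dagger\bar Y=1$. Since $K_1\Delta K_1^\dagger\le1-KK^\dagger$, the first bracket in (20) has operator norm at most $1$.
- Since $1-K_1K_1^\dagger=YY^\dagger$, the same step shows that $Y^TG_1Y$ is unitary.
- Averaging over the phase of $u'$ gives $\langle G_1YY^\dagger G_1^\dagger\rangle\le1$. The second bracket thus has mean square Hilbert–Schmidt norm at most $2\langle\lambda\rangle$.

The right side of (19) is therefore at least $k-2\sqrt{2k\langle\lambda\rangle}=k-o(k)$. Now (18) follows from $\|\Pi'-\Pi_0\|_1^2\le4k\,(k-\operatorname{tr}\Pi'\Pi_0)$.

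Write $\Theta_0=F^TF$ with $F$ unitary, and put $\Pi_1=F\Pi_0F^\dagger$. Then $F\Pi'F^\dagger=\bar\Pi_1$. Let $\Pi_2$ be the real projector onto $k$ leading eigenvectors of the real symmetric matrix $(\Pi_1+\bar\Pi_1)/2$. By Lidskii's inequality [15], $\Pi_2$ is at least as close to this matrix in trace norm as $\Pi_1$ is. Hence $\|\Pi_2-\Pi_1\|_1\le\|\Pi'-\Pi_0\|_1$.

The delay matrix of $\Theta(E)$ is $\tau e^{-iE\tau\Pi_0}(\Pi_0+\Pi')e^{iE\tau\Pi_0}$. It differs from that of the path $F^Te^{2iE\tau\Pi_2}F$ by at most $3\tau\|\Pi'-\Pi_0\|_1$ in trace norm, and both paths start at $\Theta_0$. By (18) and Lemma 1, we may replace Eq. (17) by

$$
\det\big[1-\hat u\,e^{2iE\tau\Pi_2}\big]=0,\qquad\hat u=FuF^T .
$$

The matrix $\hat u$ is again COE($n$), independently of $F$ and $\Pi_2$. A real rotation brings $\Pi_2$ to the form $1_k\oplus0$. Eliminating the other $n-k$ channels, as in Ref. [16], leaves

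$$
\det\big[1-e^{2iE\tau}U\big]=0,\qquad U=\hat u_{11}+\hat u_{12}(1-\hat u_{22})^{-1}\hat u_{21}.
$$

The matrix $U$ is symmetric and unitary. Its law is invariant under $U\to gUg^T$ for every unitary $g$, so it is COE($k$). Since $2E\tau=2\pi s(1-kh)/k$, these are the remaining points of Theorem 1. ∎

### E. Limiting cases

**Case (i): many ballistic tori.** Let $k_*$ be the number of tori with $\gamma_mM<1$. Suppose that $\gamma_{m+1}\ge\kappa\gamma_m$, with a fixed $\kappa>1$, for $m<k_*+\log_\kappa n$. If $k_*\to\infty$ and $k_*h\to\rho$, then

$$
Z(s)\to e^{-\rho s}\,Z_{\rm GOE}\big((1-\rho)s\big).\tag{21}
$$

To see this, take $k=k_*-\lceil\sqrt{k_*}\rceil$. The two expressions in (8) are $O(\kappa^{-\sqrt{k_*}/2})$ and $O(k_*^{-1/2})$. Then use Eq. (9) and the convergence of the COE($k$) gap probability to that of the GOE [17].

The criteria $\gamma_mM<1$ and $\gamma_mN_c<1$ differ for only $O(\ln(1/h))$ tori, so they define the same $\rho$. Equation (21) is thus Eq. (1) with the exact GOE law. It includes Wigner–Dyson statistics, $\rho=0$, in the range $1\ll k_*\ll1/h$.

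**Case (ii): few ballistic tori.** For bounded $k$, Eq. (1) fails. By Eq. (9) there are no spacings beyond $k/(1-kh)$ in the limit. For $k=1$ and $h\le1/2$,

$$
P_1(s)=2h(1-h)\,\mathbf 1_{\{s<s_1\}}+(1-2h)\,\delta(s-s_1),\qquad s_1=\frac1{1-h}.
$$

For $k=2$ one has $Z_{{\rm COE}(2)}(\varphi)=1-\frac{\varphi}{2\pi}-\frac1\pi\sin\frac\varphi2$. As $h\to0$ this gives

$$
P_2(s)=\frac\pi4\sin\frac{\pi s}2,\qquad0\le s\le2 .
$$

These regimes need no fine tuning of the rates. For an elliptic island without resonances, the semiclassical rate formula of Ref. [18] gives $\gamma_{m+1}/\gamma_m\approx4n/(m+1)$ for $m\ll n$. With these rates and $h\to0$, each fixed $k$ is realized for $1/\gamma_k\ll M\ll1/\gamma_{k-1}$, a range whose relative width diverges.

Consider in particular $1/N_c\ll\gamma_0\ll1/M$. Every regular state is then flooded, and Eq. (1) predicts the Wigner distribution. But at fixed $nh$ the product $\gamma_1M$ is of order $\gamma_0N_c\gg1$, so $k=1$. Theorem 1 gives the equidistant spectrum $P(s)=\delta(s-1)$.

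**Case (iii): the flooding limit.** For fixed $h$ and fixed rates, $M\to\infty$ is covered by Theorem 2. The limit is Eq. (10), not the Wigner distribution. Its peak at $s=0$ comes from mirror pairs of localized states, as in Ref. [11].

## IV. Summary

For a ring of transporting islands with local random tunneling, we have proved that the level statistics are given by Eq. (9) whenever condition (8) holds. This establishes the flooding-improved Berry–Robnik law when many tori are ballistic, and it gives the distributions that take its place when few are. For $h\to0$ and the rates of Ref. [18], a growing ring passes from Berry–Robnik to Wigner statistics, then through COE($k$) statistics with decreasing $k$ to an equidistant spectrum, and finally to Poisson doublets.

We have not determined the crossovers between neighboring bounded values of $k$. Nor do we treat the power-law correction of Refs. [4, 6], which vanishes in our limits. The maps computed in Ref. [6] have about four tori and moderate ratios of rates, so our asymptotic results make no statement about those data. That a deterministic map behaves like the random ring remains a modeling assumption.

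## Appendix A: Absorbing half ring

We prove Lemma 2. Put

$$
\mu=2\eta(1+\tau_c),\qquad\sigma=\frac1n\operatorname{tr}\gamma T,\qquad\Gamma=\sum_{m<k}\gamma_m .
$$

Then $\mu nL\le Ck$, $\mu L\le C$, and $\Gamma L\to0$. The Itô rules are $dW\,dW^\dagger=\gamma\,dq$ and $dW^\dagger X\,dW=n^{-1}\operatorname{tr}(\gamma X)\,dq$. Equation (5) gives

$$
dT=\big[(\mu+\sigma)(1-T)-\tfrac12(\gamma T+T\gamma)\big]dq-R\,dW^\dagger T-T\,dW\,R^\dagger,\tag{A1}
$$

$$
dy=\big[\mu(n-k-y)-\sigma(k+y)+\operatorname{tr}\Pi_r\gamma T\big]dq+d\mathcal M,\tag{A2}
$$

$$
dw=-(\sigma+2\eta\tau_c)\,w\,dq+\text{martingale},\tag{A3}
$$

with $T=1$ at $q=0$. Because $T(1-\Pi_r)T\le yT$, the martingale $\mathcal M$ obeys

$$
(d\mathcal M)^2\le\frac2n\operatorname{tr}\big[\gamma\,T(1-\Pi_r)T\big]\,dq\le2\sigma y\,dq .\tag{A4}
$$

*Bound on $\zeta$.* By (A1), the drift of $1-T_{mm}$ is at most $\gamma_m$. Hence $\langle\zeta\rangle\le\Gamma L\to0$.

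*Bound on $y$.* Let $\bar y(q)=\langle y(q)\rangle/k$, and let $0\le q_1<q_2\le L$. By (A2), the drift of $\ln(k+y)$ is at most $C/L-\sigma$. Therefore

$$
\int_{q_1}^{q_2}\langle\sigma\rangle\,dq\le C+\ln[1+\bar y(q_1)].
$$

The diagonal of (A1), together with $T_{mm}\le1$, gives

$$
\Big(\gamma_m+\frac1L\Big)\int_{q_1}^{q_2}\langle T_{mm}\rangle\,dq\le2+\int_{q_1}^{q_2}(\mu+\langle\sigma\rangle)\,dq .
$$

Put $\xi=k^{-1}\sum_{m\ge k}(1+\gamma_mL)^{-1}$, which tends to zero by (8). Sum over $m\ge k$, and use $d\bar y/dq\le C/L$ from (A2). This yields

$$
\bar y(q_2)\le C\,\frac{q_2-q_1}{L}+\frac{C\xi L}{q_2-q_1}\Big(1+\ln[1+\bar y(q_1)]\Big).\tag{A5}
$$

Let $\Lambda=\sup_{q\le L}(q/L)^2[1+\bar y(q)]$, which is finite and at least $1$. Taking $q_1=q_2/2$ in (A5) gives $\Lambda\le C(1+\ln\Lambda)$, so $\Lambda\le C$. Now take $q_2-q_1=\sqrt\xi\,L$. For every fixed $\delta>0$ we obtain

$$
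\sup_{\delta L\le q\le L}\bar y(q)\to0 .\tag{A6}
$$

(If $\xi=0$, then $k=n$ and $y=0$.)

*Bound on $w$.* Put $I=\int_{\delta L}^L\sigma\,dq$ and $I_0=\mu(n-k)L/k\le C$. We show that $I$ is not much smaller than $I_0$.

Fix a small $\theta>0$. Choose a smooth nonincreasing function $\chi$ with $\chi=1$ for $y\le\theta e^{-2/\theta}k$, with $\chi=0$ for $y\ge\theta k$, and with $y|\chi'|\le\theta$. A function that decreases slowly in $\ln y$ has these properties. Then

$$
\chi\,(k+y)+y|\chi'|\le(1+2\theta)k,\qquad0\le\int_0^y\chi\le\theta k .
$$

Itô's formula for $\int_0^y\chi$, with (A2) and (A4), gives

$$
(1+2\theta)\,kI\ge\mu(n-k)\int_{\delta L}^L\chi(y)\,dq-C\theta k+\int_{\delta L}^L\chi(y)\,d\mathcal M .
$$

By (A6) and Markov's inequality, the first integral equals $(1-\delta)L-o(L)$ with probability tending to one. The stochastic integral has quadratic variation at most $2\theta kI$. Stop it when the integral of $\sigma$ reaches $I_0$. Chebyshev's inequality then bounds by $C\sqrt\theta$ the probability that $I\le I_0$ while the stochastic integral exceeds $\theta^{1/4}k$ in modulus.

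As $\theta$ is arbitrary, $I\ge(1-\delta)I_0-o(1)$ with probability tending to one. The definition of $\tau$ gives $I_0+2\eta\tau_cL=2\epsilon$. On this event, therefore,

$$
\int_{\delta L}^L(\sigma+2\eta\tau_c)\,dq\ge2\epsilon(1-\delta)-o(1).
$$

By (A3), $w\exp\int(\sigma+2\eta\tau_c)\,dq$ is a martingale. Also $w\le\operatorname{tr}\tilde T\le k+y$, since $S$ is a contraction. By (A6), $\langle w(\delta L)\rangle\le k+o(k)$, and the exceptional event contributes only $o(k)$ to $\langle w(L)\rangle$. Hence

$$
\langle w(L)\rangle\le ke^{-2\epsilon(1-\delta)}+o(k).
$$

Letting $\delta\to0$ completes the proof. ∎

## Appendix B: Complete localization

We prove Theorem 2 by the decoupling strategy of Minami and the spectral averaging argument of Combes, Germinet, and Klein [19]. Fix an integer $J$ and $E=2\pi s/N$. Cut the half ring into $J$ pieces of length $\ell=L/J$, with scattering matrices $S_j$.

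*The scattering matrices are nearly constant.* For $k=0$ and $\eta=0$, Eq. (A2) has drift $-\sigma y\le-\gamma_0y^2/n$. Hence $\langle y(q)\rangle\le n/(1+\gamma_0q)$. The blocks $t$ and $\tilde t$ of a piece thus have mean trace norm at most $n/\sqrt{\gamma_0\ell}\to0$.

By Eq. (5), $r$ is a martingale in the length, and $\|r\|_2^2=n-y$. For fixed $\delta>0$ this gives

$$
\langle\|r_\ell-r_{\delta\ell}\|_1\rangle\le n/\sqrt{\gamma_0\delta\ell}\to0 .
$$

By Eq. (7), $\langle\|r_{\delta\ell}(E)-r_{\delta\ell}(0)\|_1\rangle\le E\delta\ell/h\le\pi s\delta$. The mirror image of a piece has the same law as the piece, so the same bounds hold for $R$. As $\delta$ is arbitrary,

$$
\langle\|S_j(E)-S_j(0)\|_1\rangle\to0 .\tag{B1}
$$

*The pieces decouple.* Let $\mathbb S=\bigoplus_j(S_j\oplus S_j^T)$. The levels of the ring solve $\det(1-\mathbb V\mathbb S)=0$, where the constant unitary matrix $\mathbb V$ connects the pieces. Another choice $\hat{\mathbb V}$ closes each piece at both ends by independent Haar-distributed reflections, and closes its mirror image by the transposed ones. We may multiply $\mathbb S$ by a uniform phase, since in both systems this phase can be gauged into the noise and the closures.

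Join $\mathbb S(E)$ back to $\mathbb S(0)$ by a geodesic. Along the resulting loop the net crossing number is the winding number of $\det\mathbb S$, for either closure. The two level counts therefore differ only by crossings along the geodesic. As in Lemma 1, their mean number is at most $\frac12\langle\|\mathbb S(E)-\mathbb S(0)\|_1\rangle$, which tends to zero by (B1).

The spectrum is thus asymptotically that of $J$ independent closed pieces, each counted twice.

*A piece rarely has two levels.* Let $\mathcal N'$ be the number of levels of one closed piece in $(0,E]$. By Eq. (7), $\langle\mathcal N'\rangle=E\ell/2\pi h=s/2J$. Give channel $i$ the weight $c_i=1$ if it moves to the right and $c_i=\tau_c$ otherwise. With normalized eigenfunctions $\psi_\nu$,

$$
\mathcal N'(\mathcal N'-1)=\sum_ic_i\int_0^\ell dq\sum_{E_\nu\in(0,E]}|\psi_{\nu,i}(q)|^2\,(\mathcal N'-1).
$$

For given $i$ and $q$, insert a phase $e^{i\varphi}$ into channel $i$ at $q$. By gauge invariance this does not change the law. It is a rank-one perturbation, so $\mathcal N'_\varphi-1\le\mathcal N'_0$. The levels move with speed $|dE_\nu/d\varphi|=|\psi_{\nu,i}(q)|^2$ and sweep each energy at most once per period of $\varphi$. The average of the inner sum over $\varphi$ is therefore at most $E/2\pi$. Since $\sum_ic_i=1/h$,

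$$
\langle\mathcal N'(\mathcal N'-1)\rangle\le\frac{E\ell}{2\pi h}\,\langle\mathcal N'\rangle=\Big(\frac s{2J}\Big)^2 .
$$

The superposition of the $J$ independent pieces thus tends to a Poisson process of density $1/2$ as $J\to\infty$, uniformly in the other parameters. This proves Theorem 2. ∎
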